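\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\dist}{\mbox{\bf dist}}
\newcommand{\home}{\mbox{\bf home}}

\title{A Short Proof of the Ramsey Spanning Tree Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abraham, Chechik, Elkin, Filtser and Neiman proved that every weighted $n$-vertex graph has $k\cdot n^{1/k}$ spanning trees such that, for each vertex, one of the trees preserves all distances from that vertex up to a factor of $O(k\log\log n)$. Their proof runs a two-stage region growing procedure inside the petal decomposition of Abraham and Neiman, whose guarantees it imports.

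We give a short proof from first principles, with the same parameters and a deterministic polynomial time algorithm. The tree is built by repeatedly cutting the graph in two. To find a cut, we halve the cost of one path leaving the root, and separate the vertices according to how much closer to the root this brings them. One lemma shows that a wide range of thresholds keeps the tree shallow, and a second lemma picks a threshold by counting.
\end{abstract}

\section{Introduction}

Metric Ramsey theorems find large, nearly tree-like subsets in arbitrary metric spaces \cite{BFM86,BLMN05}. Mendel and Naor \cite{MN07} showed that every $n$-point metric is dominated by an ultrametric in which $n^{1-1/k}$ of the points have all their distances preserved up to a factor of $O(k)$. When the metric comes from a network, one would like the tree to consist of edges of the network. Abraham, Chechik, Elkin, Filtser and Neiman \cite{ACEFN18} achieved this with their \emph{Ramsey spanning trees}. Writing $\dist(u,v,H)$ for the distance between $u$ and $v$ in a graph $H$, their main theorem is as follows.

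\begin{theorem}[\cite{ACEFN18}]\label{thm:cover}
Given a connected weighted graph $G=(V,E)$ with $n\ge3$ vertices and a parameter $k\ge1$, one can compute, deterministically and in polynomial time, a family $\mathcal T$ of at most $k\cdot n^{1/k}$ spanning trees of $G$ and a map $\home:V\to\mathcal T$ such that
\[
\dist(v,u,\home(v))\le O(k\log\log n)\cdot\dist(v,u,G)\qquad\text{for all }u,v\in V.
\]
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:cover}. The proof consists of two lemmas and one induction, and uses no outside result other than an algorithm for shortest paths.

\paragraph{Earlier Work.}
The proof in \cite{ACEFN18} is built on the petal decomposition of Abraham and Neiman \cite{AN19}, which in turn develops the cones of \cite{EEST08} and the highways of \cite{ABN08}. It quotes three facts from \cite{AN19}: the tree built on a cluster has comparable radius, cluster radii decay geometrically, and petals grow like balls. It then selects each petal by two rounds of region growing in the style of Seymour \cite{S95}, and follows the padded vertices through a hierarchy of partitions, with four cases per step. Filtser and Le \cite{FL21} use the same framework for spanning clan embeddings. We know of no other proof of Theorem~\ref{thm:cover}.

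Two recent papers remove the $\log\log n$ factor from related statements. Hajiaghayi \cite{H26} obtains expected stretch $O(\log n)$ for a random spanning tree, by combining petals with a multi-scale entropy analysis. Elkin and Shabat \cite{ES26} obtain spanning tree covers of stretch $O(k)$, with more trees, in which the tree serving a vertex may depend on the distance scale. Neither statement provides a single home tree for each vertex. We do not improve the bounds of Theorem~\ref{thm:cover}.

\paragraph{Techniques.}
Each piece of the graph carries a root and a shortest path from the root, which must end up in the tree. Edges on the path cost twice their weight, and the other edges cost four times their weight. Our invariant is that the tree distance from the root to a vertex is at most the cost $D$ of reaching that vertex.

To split a piece we halve the costs along one expensive path, obtaining new distances $D'$, and cut at a threshold $\theta$ of the \emph{saving} $f=D-D'$. Being a difference of two distance functions, $f$ is Lipschitz. Every vertex that is cut off has saved at least $\theta$, and joining the two sides costs it at most $\theta$, so the invariant is preserved with no loss. Among $O(k\log\log n)$ evenly spaced thresholds, one is close to few marked vertices, and we give up on those. The stretch is then bounded by a direct induction. The argument needs no cone metrics, no hierarchy of padded partitions, no decay of radii, and no record of past changes to the weights.

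Several of the underlying ideas are not ours. The sets $\{f\ge\theta\}$ are exactly the petals of \cite{AN19}, taken with respect to our costs. Discounting a path, and cutting along an inherited path when it is long, also come from there. A recursion that protects a shortest path and recomputes its discount in every piece appears in \cite{H26}, where the protected path is never cut. The counting lemma is a form of Seymour's argument \cite{S95}. Removing one petal per inductive step and charging the lighter side are from \cite{ACEFN18}, and the passage from one tree to a family is from \cite{MN07}. What we add is the treatment of a petal as a level set of the saving, the short proof of the radius invariant that this allows, and the merging of the two rounds of region growing into one inequality.

\subsection{Applications}
The stateless routing scheme of \cite{ACEFN18} uses Theorem~\ref{thm:cover} as a black box, together with routing on trees \cite{TZ01}, so our construction can be substituted there with the same guarantees. The results of \cite{ACEFN18} on ultrametrics and distance oracles are independent of Theorem~\ref{thm:cover}, and we do not treat them.

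\subsection{Organization}
Section~\ref{sec:prelim} states the invariant. Section~\ref{sec:trees} proves the two lemmas and derives Theorem~\ref{thm:cover}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a connected undirected graph with positive edge weights $w$, and logarithms are to base $2$. For $X\subseteq V$ we write $\dist(u,v,X)$ for the distance in the induced graph $G[X]$. The weight of a path $P$ is $w(P)$, and $P[u,v]$ is its subpath from $u$ to $v$. The word \emph{shortest} always refers to the weights $w$, and \emph{cheapest} refers to the costs defined next.

\begin{definition}[Cluster]
A \emph{cluster} is a pair $(X,P)$, where $G[X]$ is connected and $P$ is a shortest path in $G[X]$ from a \emph{root} $r$ to a vertex $t$ (possibly $t=r$). The \emph{cost} of an edge $e$ of $G[X]$ is
\[
c(e)=\begin{cases}2w(e)&\text{if $e$ is on $P$,}\\ 4w(e)&\text{otherwise.}\end{cases}
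\]
We let $D(v)$ be the cost of a cheapest path from $r$ to $v$ in $G[X]$, and $\Delta=\max_{v\in X}D(v)$.
\end{definition}

Since $c\ge2w$ everywhere, with equality on $P$, the path $P$ is also a cheapest path.

\begin{definition}[Fitting Tree]
A spanning tree $T$ of $G[X]$ \emph{fits} the cluster $(X,P)$ if $T$ contains $P$ and $\dist(r,v,T)\le D(v)$ for every $v\in X$.
\end{definition}

In particular, a fitting tree has diameter at most $2\Delta$.

\section{Ramsey Spanning Trees}\label{sec:trees}

\subsection{Cutting a Cluster}

The first lemma contains all of the geometry.

\begin{lemma}\label{lem:cut}
For every cluster $(X,P)$ with $|X|\ge2$ there are a function $f:X\to\mathbb R$ and an interval $I$ of length at least $\Delta/8$ with the following properties.
\begin{description}
\item[(i)] $|f(u)-f(v)|\le8\cdot\dist(u,v,X)$ for all $u,v\in X$.
\item[(ii)] For every $\theta\in I$, the sets $A=\{v:f(v)<\theta\}$ and $B=\{v:f(v)\ge\theta\}$ are nonempty and form clusters $(A,P_A)$ and $(B,P_B)$, for suitable paths $P_A,P_B$. Moreover, there is an edge $e$ between $A$ and $B$ such that whenever $T_A$ fits $(A,P_A)$ and $T_B$ fits $(B,P_B)$, the tree $T=T_A\cup\{e\}\cup T_B$ fits $(X,P)$.
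\end{description}
\end{lemma}

\begin{proof}
Call $P$ \emph{long} if $D(t)>\Delta/2$, and \emph{short} otherwise. If $P$ is long, let $z=t$ and $Q=P$. If $P$ is short, let $z$ be a vertex with $D(z)=\Delta$, and let $Q$ be a cheapest path from $r$ to $z$. Either way, $Q$ is a cheapest path and $D(z)>\Delta/2$. Halve the cost of every edge of $Q$. Let $c'$ be the new costs, and $D'(v)$ the $c'$-distance from $r$ to $v$ in $G[X]$. Define
\[
f=D-D',\qquad I=\big(D(z)/4,\;D(z)/2\big].
\]
Property (i) holds because $c'\le c\le4w$. Since $c'\ge c/2$, we have $D'\ge D/2$, and the prefixes of $Q$ attain this bound. Hence
\begin{equation}\label{eq:saving}
f\le D/2\ \text{ on }X,\qquad f(q)=D(q)/2=D'(q)=c'(Q[r,q])\ \text{ for }q\in Q.
\end{equation}

\medskip\noindent\emph{The edge and the two paths.}
Fix $\theta\in I$, so that $f(z)/2<\theta\le f(z)$. By \eqref{eq:saving}, $f$ increases along $Q$ from $0$ to $f(z)$. Thus $Q$ crosses the cut exactly once, on an edge $e=\{y,x\}$ with $y\in A$ and $x\in B$. Let $P_B=Q[x,z]$, with root $x$. If $P$ is long, let $P_A=P[r,y]$. If $P$ is short, let $P_A=P$; this path lies in $A$, since its vertices satisfy $f\le D(t)/2\le\Delta/4<\theta$. In both cases $P\subseteq P_A\cup\{e\}\cup P_B$.

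Both $P_A$ and $P_B$ are shortest paths. Indeed, they are subpaths of $P$, except for $P_B$ when $P$ is short. In that case $P_B$ avoids $P$, so it is a cheapest path whose edges all have the largest possible ratio $c/w=4$, and it is therefore shortest.

\medskip\noindent\emph{Paths inside $A$.}
Let $v\in A$. Along each edge of a cheapest path from $r$ to $v$, the function $D$ grows by the cost $c$ of the edge, and $D'$ grows by at most $c'\le c$. So $f$ never decreases along this path, and the path lies in $A$. Hence $(A,P_A)$ is a cluster. Its costs agree with $c$ on $G[A]$, so a tree $T_A$ that fits it satisfies
\begin{equation}\label{eq:A}
\dist(r,v,T_A)\le D(v).
\end{equation}

\medskip\noindent\emph{Paths inside $B$.}
Let $v\in B$, and take a path from $r$ to $v$ of minimum $c'$-cost. Let $q$ be its last vertex on $Q$, and $R$ its part from $q$ to $v$. Along each edge of $R$, the function $D'$ grows by $c'=c$, and $D$ grows by at most $c$. So $f$ never increases along $R$. As $R$ ends in $B$, it lies in $B$, and in particular $q\in P_B$. Thus $Q[x,q]$ followed by $R$ joins $x$ to $v$ inside $B$. Hence $(B,P_B)$ is a cluster, and a tree $T_B$ that fits it satisfies
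\begin{equation}\label{eq:B}
\dist(x,v,T_B)\le2w(Q[x,q])+4w(R).
\end{equation}
Also, $R$ has no edge of $Q$, and no edge of $P$ (as $P=Q$ or $P$ lies in $A$). Therefore
\begin{equation}\label{eq:R}
D'(v)=D'(q)+4w(R).
\end{equation}

\medskip\noindent\emph{Joining the trees.}
The tree $T$ contains $P$, and \eqref{eq:A} is the required bound for the vertices of $A$. For $v\in B$, with $q$ and $R$ as above, we claim that
\begin{equation}\label{eq:pay}
\dist(r,y,T_A)+w(e)+2w(Q[x,q])\le D'(q)+\theta.
\end{equation}
\begin{itemize}
\item If $P$ is short, then $Q[y,q]$ has no edge of $P$, so $c'=2w$ on it. By \eqref{eq:A}, we have $\dist(r,y,T_A)\le D'(y)+f(y)<D'(y)+\theta$. So the left side of \eqref{eq:pay} is at most $D'(y)+\theta+c'(Q[y,q])=D'(q)+\theta$.
\item If $P$ is long, then $c'=w$ on $Q$, and $T_A$ contains $Q[r,y]$. So the left side of \eqref{eq:pay} equals $D'(q)+w(Q[x,q])$. By \eqref{eq:saving}, $w(Q[x,q])=f(q)-f(x)\le f(z)-\theta<\theta$.
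\end{itemize}
Combining \eqref{eq:B}, \eqref{eq:R} and \eqref{eq:pay} gives
\[
\dist(r,v,T)\le D'(v)+\theta\le D'(v)+f(v)=D(v).\qedhere
\]
\end{proof}

\subsection{Choosing a Threshold}

Fix integers $k\ge2$ and $N\ge3$, where $N$ will bound the number of marked vertices. Set
\[
p=1-1/k,\qquad h=1+k\lceil\log\log N\rceil.
\]
We will sort the marked vertices into $2h$ classes by their saving, and discard one class. The next lemma says that some class can be spared.

\begin{lemma}\label{lem:count}
If $m_1,\dots,m_{2h}$ are nonnegative integers with sum $m\le N$, then for some index $j$,
\[
\Big(\sum_{i<j}m_i\Big)^p+\Big(\sum_{i>j}m_i\Big)^p\ge m^p.
\]
\end{lemma}

\begin{proof}
Assume $m>0$, and let $s_j=(m_1+\dots+m_j)/m$, with $s_0=0$. Reversing the sequence if necessary, we may assume $s_h\le1/2$. It suffices to find $j$ with $s_{j-1}^{\,p}\ge s_j$, since then $s_{j-1}^{\,p}+(1-s_j)^p\ge s_j+(1-s_j)=1$. Suppose instead that $s_j>s_{j-1}^{\,p}$ for all $1\le j\le h$. Then $s_1>0$, so $s_1\ge1/N$. As $p^k\le1/2$, we have $p^{h-1}\le1/\log N$, and thus
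\[
s_h>s_1^{\,p^{h-1}}\ge N^{-1/\log N}=1/2,
\]
which is impossible.
\end{proof}

\subsection{Proof of Correctness}

Algorithm~\ref{alg:tree} puts the two lemmas together. Its input is a cluster $(X,P)$ and a set $M\subseteq X$ of at most $N$ marked vertices.

\begin{algorithm}[ht]
\caption{$(T,S)=\texttt{ramsey-tree}(X,P,M)$}\label{alg:tree}
\begin{algorithmic}[1]
\STATE If $|X|=1$, return $(G[X],M)$.
\STATE Take $f$ and $I$ from Lemma~\ref{lem:cut}. Divide $I$ into equal intervals $I_1,\dots,I_{2h}$, from left to right.
\STATE Let $M_i=\{v\in M:f(v)\in I_i\}$. Add the marked vertices with $f(v)$ to the left of $I$ to $M_1$, and those with $f(v)$ to the right of $I$ to $M_{2h}$.
\STATE Take $j$ from Lemma~\ref{lem:count} with $m_i=|M_i|$, and let $\theta$ be the midpoint of $I_j$.
\STATE Take $(A,P_A)$, $(B,P_B)$ and $e$ from Lemma~\ref{lem:cut} for this $\theta$.
\STATE $(T_A,S_A)=\texttt{ramsey-tree}(A,P_A,\bigcup_{i<j}M_i)$.
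\STATE $(T_B,S_B)=\texttt{ramsey-tree}(B,P_B,\bigcup_{i>j}M_i)$.
\STATE Return $(T_A\cup\{e\}\cup T_B,\;S_A\cup S_B)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:main}
The tree $T$ fits $(X,P)$, the set $S\subseteq M$ has size at least $|M|^p$, and
\[
\dist(v,u,T)\le512h\cdot\dist(v,u,X)\qquad\text{for all }v\in S,\ u\in X.
\]
\end{lemma}

\begin{proof}
We use induction on $|X|$; the case $|X|=1$ is clear. The tree fits by Lemma~\ref{lem:cut}, and $|S|=|S_A|+|S_B|\ge|M|^p$ by Lemma~\ref{lem:count}.

Let $v\in S$ and $u\in X$, and consider a shortest path from $v$ to $u$ in $G[X]$. If it stays on the side of the cut that contains $v$, then the distance within that side equals $\dist(v,u,X)$, and the induction hypothesis gives the bound. Otherwise the path visits a vertex $u'$ on the other side. Since $v\notin M_j$, the value $f(v)$ differs from $\theta$ by at least half the length of $I_j$. Hence
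\[
8\cdot\dist(v,u,X)\ge8\cdot\dist(v,u',X)\ge|f(v)-f(u')|\ge|f(v)-\theta|\ge\frac{|I|}{4h}\ge\frac{\Delta}{32h}.
\]
As $T$ fits $(X,P)$, we get $\dist(v,u,T)\le2\Delta\le512h\cdot\dist(v,u,X)$.
\end{proof}

The recursion makes $|X|-1$ cuts. Each takes two shortest path computations and a search for $j$. By the proof of Lemma~\ref{lem:count}, the search needs only the $h$ rational comparisons $s_{j-1}^{\,k-1}\ge s_j^{\,k}$. So the algorithm is deterministic and runs in time polynomial in the input size and $k$. Running it on $X=V$, with $P$ a single vertex and $N=|M|+2$, gives the theorem for one tree.

\begin{theorem}\label{thm:one}
For every nonempty $M\subseteq V$ and every integer $k\ge2$, there are a spanning tree $T$ of $G$ and a set $S\subseteq M$ with $|S|\ge|M|^{1-1/k}$, such that for all $v\in S$ and $u\in V$,
\[
\dist(v,u,T)\le512\big(1+k\lceil\log\log(|M|+2)\rceil\big)\cdot\dist(v,u,G).
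\]
They can be computed deterministically in time polynomial in the input size and $k$.
\end{theorem}

It remains to repeat the construction until every vertex has a home.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
If $k\ge n$, take a shortest path tree from every vertex. Otherwise start with $M=V$. While $M$ is nonempty, apply Theorem~\ref{thm:one} with the integer $\lfloor k\rfloor+1\in[k,2k]$, add $T$ to $\mathcal T$, set $\home(v)=T$ for all $v\in S$, and delete $S$ from $M$. The stretch is $O(k\log\log n)$.

A round that starts with $m$ marked vertices ends with $m'\le m(1-m^{-1/k})$ of them. By Bernoulli's inequality,
\[
(m')^{1/k}\le m^{1/k}\Big(1-\frac{m^{-1/k}}{k}\Big)=m^{1/k}-\frac1k.
\]
The quantity $|M|^{1/k}$ starts at $n^{1/k}$ and is never negative, so there are at most $k\cdot n^{1/k}$ rounds. There are also at most $n$ rounds, so the total running time is polynomial.
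\end{proof}

\end{document}
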